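\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\fnorm}[1]{\lVert #1\rVert_F}

\title{Bisection by a Ratio Test:\\ The Largest Root of a Black Box Polynomial and the Top Eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Louis and Vempala showed that the largest root of a real rooted polynomial of degree $n$, with roots in $[-\gamma,\gamma]$, can be located to within $\e$ from $O(\log n\log(\gamma/\e))$ of its values. We give a short proof of their theorem. The algorithm is a bisection whose only test compares a ratio of products of equally spaced values with a fixed threshold. The logarithm of this ratio is exactly an integral of a power sum, so no derivative is approximated and there are no error terms to bound. The query points need $O(\log(\gamma/\e)+\log\log n)$ bits, where the original theorem allows $O(\log n\log(n\gamma/\e))$.

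Run in exact integer arithmetic, the same algorithm recovers their $\tO(n^\omega\log^2(\fnorm{A}/\e))$ bound on the bit complexity of approximating the top eigenvalue of a symmetric matrix $A$.
\end{abstract}

\section{Introduction}

Bisection is the simplest way to find a root, but it needs a test that says on which side of a point the root lies. For the largest root $\lambda_1$ of a real rooted polynomial $f$, the sign of $f(x)$ is not such a test, since it reveals only the parity of the number of roots above $x$. Newton's method avoids the question by descending to $\lambda_1$ from the right. When $f$ has degree $n$, however, a step may cover only a $1/n$ fraction of the remaining distance.

Louis and Vempala \cite{LV16} removed this factor of $n$. Their iteration uses derivatives of $f'/f$ of order about $\log n$, and it gains one bit of $\lambda_1$ for every $O(\log n)$ evaluations of $f$. Most of their proof is spent showing that these derivatives can be estimated accurately from values of $f$. In this paper we reach the same bound without estimating any derivative.

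\paragraph{Computational Model.}
The algorithm knows $n$, a bound $\gamma$ on the absolute values of the roots, and the target error $\e$. It learns about $f$ only by asking for values $f(y)$ at real points $y$. As in \cite{LV16} the answers are exact, although Remark~\ref{rem:round} shows that $O(\log n)$ leading bits of each would do. Our query points have the form $mh$, with $m$ an integer and $h$ a power of two, and the \emph{precision} of such a point is the bit length of $m$. For $\gamma\ge1$ our precision bound also covers the whole binary expansion. For $\gamma<1$ it omits the leading zeros, which \cite{LV16} removes by rescaling.

\paragraph{Matrix Eigenvalues.}
The main example is $f(y)=\det(yI-A)$ for a symmetric matrix $A$. Here a query is one determinant, and $\lambda_1$ is the top eigenvalue. For this problem we count all bit operations, including those spent between queries.

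\subsection{Our results}

We prove the main theorem of \cite{LV16}, with a smaller bound on the precision. The algorithm is shown in Figure~\ref{fig:alg}.

\begin{theorem}\label{thm:poly}
Let $f$ be a monic real rooted polynomial of degree $n$ with roots in $[-\gamma,\gamma]$ and largest root $\lambda_1$, and let $\e\in(0,1/2]$. A deterministic algorithm finds $x\in\Q$ with $\lambda_1\le x\le\lambda_1+\e$ by evaluating $f$ at $O(\log n\log(\gamma/\e))$ points, each of precision $O(\log(\gamma/\e)+\log\log n)$ bits.
\end{theorem}

The proof consists of Fact~\ref{fact:diff}, Lemma~\ref{lem:test} and a loop invariant, and uses nothing beyond elementary calculus. The matrix results of \cite{LV16} follow from it, as they do there, by means of Storjohann's determinant algorithm.

\begin{theorem}\label{thm:matrix}
Let $A\in\Q^{n\times n}$ be symmetric with top eigenvalue $\lambda_1$, and let $\e\in(0,1/2]$. A Las Vegas algorithm finds $x\in\Q$ with $\lambda_1\le x\le\lambda_1+\e$. Apart from the nearly linear time needed to read and round the input, it uses an expected $\tO(n^\omega\log^2(\fnorm{A}/\e))$ bit operations.
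\end{theorem}

\begin{corollary}\label{cor:psd}
Approximate positive semidefiniteness can be tested at the same cost: the test accepts if $A\succeq0$, and accepts only if $A\succeq-\e I$.
\end{corollary}

\subsection{Related work}

The closest work is \cite{LV16}, and we keep two of its ideas. The first is that the power sum $g_k(y)=\sum_i(y-\lambda_i)^{-k}$, for $k\approx\log n$, determines $y-\lambda_1$ up to a constant factor. The second is to reach $g_k$ through finite differences, a suggestion that Louis and Vempala credit to Lee, Raghavendra, Schild and Sidford.

They approximate $f'/f$ with one tiny step size, and the derivatives of $f'/f$ with a second. Both errors are bounded through Taylor series, the second with the help of a binomial identity. The progress of a step is then derived from H\"older's inequality, and the iterates are rounded to keep them short. Our observation is that a finite difference of $\ln f$ is, up to a known factor, an \emph{exact average} of $g_k$. An average serves as well as a point value, so the sample points may be spread over a window comparable to the distance to the root. None of the steps just listed is then needed.

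\paragraph{Power sums and subdivision.}
Estimating an extreme root by a power sum is classical, and so is subdivision driven by a proximity test. See Pan's survey \cite{Pan97} for the methods of Weyl and Tur\'an. Anari, Oveis Gharan, Saberi and Srivastava \cite{AOSS18} use power sums to approximate the largest root from the top coefficients. Pan \cite{Pan18,Pan23} and Imbach and Pan \cite{IP22} develop subdivision for black box polynomials that need not be real rooted. Their tests evaluate $f'/f$ at complex points, which the present model does not allow.

\paragraph{Finite differences.}
Fact~\ref{fact:diff} is a textbook identity. For a single linear factor, products shaped like our test ratio occur in formulas for classical constants \cite{GS08}. We are not aware of an earlier use of this ratio to locate roots.

\paragraph{Matrix Eigenvalues.}
Full diagonalization in nearly matrix multiplication time is now known, by randomized methods that work on the matrix itself \cite{BGKS20,Sha24}. These methods do not address Theorem~\ref{thm:poly}.

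\subsection{Preliminaries}

We write $f(y)=\prod_{i=1}^n(y-\lambda_i)$ with $\lambda_1\ge\dots\ge\lambda_n$, so that $f>0$ to the right of $\lambda_1$. By increasing $\gamma$ if necessary, we may assume $\gamma\ge\e$.

\paragraph{Notation.}
Logarithms inside $O(\cdot)$ are taken to be at least $1$, and $\tO(g)$ means $g\cdot(\log g)^{O(1)}$. Powers of two may have negative exponents. The matrix multiplication exponent is $\omega\ge2$.

\section{The basic ratio test}\label{sec:basic}

This section is motivation only. Two values of $f$ already say something about the distance to $\lambda_1$.

\begin{proposition}
Let $d=x-\lambda_1>0$ and $h>0$. The ratio $f(x+h)/f(x)$ is at least $2$ if $d\le h$, and is less than $2$ if $d\ge2nh$.
\end{proposition}

\begin{proof}
The ratio equals $\prod_i\bigl(1+\frac{h}{x-\lambda_i}\bigr)$, which lies between $1+h/d$ and $e^{nh/d}$.
\end{proof}

This suggests a search. If the ratio is small, we can safely move $x$ left by $h$. If it is large, the root is within $2nh$, and we halve $h$. The search may make about $4n$ moves between halvings, because the two cases of the proposition are a factor $2n$ apart. It remains to shrink this factor to a constant.

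\section{Sharpening the ratio test}\label{sec:algo}

Many distant roots can raise the basic ratio as much as one nearby root does. To suppress them we take ratios of ratios, $k$ times over. Set
\[
k:=\lceil\log_2(2n)\rceil,\qquad \tau:=\frac{(k-1)!}{(2k)^k}\le\frac12,
\]
and for $x>\lambda_1$ and $h>0$ define
\begin{equation}\label{eq:R}
\boxed{\;R(x,h):=\prod_{j\text{ odd}}f(x+jh)^{\binom kj}\Big/\prod_{j\text{ even}}f(x+jh)^{\binom kj}\;}
\end{equation}
where $0\le j\le k$. For $k=1$ this is the ratio of Section~\ref{sec:basic}, and for $k=2$ it is $f(x+h)^2/\bigl(f(x)f(x+2h)\bigr)$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\linewidth}
\begin{algorithm}[Ratio Bisection]\label{alg:main}~

\textbf{Input:} $n$, $\gamma$, $\e$ and an oracle for $f$.

\textbf{Output:} $x\in\Q$ with $\lambda_1<x<\lambda_1+\e$.
\begin{enumerate}
\item Let $h$ be the power of two with $\gamma\le kh<2\gamma$, and let $x:=2kh$.
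\item While $8kh>\e$, query $f$ at $x,x+h,\dots,x+kh$ and do one of the following.
\begin{itemize}
\item \emph{Move:} if $R(x,h)\le1+\tau$, set $x:=x-kh$.
\item \emph{Halve:} otherwise, set $h:=h/2$.
\end{itemize}
\item Output $x$.
\end{enumerate}
\end{algorithm}
\end{minipage}}
\caption{The Ratio Bisection Algorithm}\label{fig:alg}
\end{figure}

\paragraph{Discussion.}
We will see that the test forces a halving when $x-\lambda_1\le kh$, and a move when $x-\lambda_1\ge4kh$. In between, either action is safe. The values of $f$ only select a branch and never enter the formula for the next point, so $x$ stays on a dyadic grid without any rounding.

\begin{theorem}\label{thm:analysis}
Algorithm~\ref{alg:main} outputs $x\in\Q$ with $0<x-\lambda_1<\e$ after at most $8\lceil\log_2(16\gamma/\e)\rceil$ iterations, each making $k+1$ queries. Every query lies in $(\lambda_1,6\gamma)$ and is an integer multiple of the current step $h$, which is a power of two larger than $\e/(8k)$.
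\end{theorem}

\subsection{Analysis}

A finite difference is an integral of a derivative, however large the step.

\begin{fact}\label{fact:diff}
If $G$ is $k$ times continuously differentiable on $[x,x+kh]$, then
\[
\sum_{j=0}^k(-1)^j\binom kj G(x+jh)=(-1)^k\int_{[0,h]^k}G^{(k)}(x+t_1+\dots+t_k)\,dt_1\cdots dt_k .
\]
\end{fact}

\begin{proof}
Apply the identity $G(y)-G(y+h)=-\int_0^hG'(y+t)\,dt$ a total of $k$ times.
\end{proof}

The next lemma is the only place where we use that the roots are real.

\begin{lemma}[Ratio Test]\label{lem:test}
Let $x>\lambda_1$ and $h>0$.
\begin{enumerate}
\item[(a)] If $x-\lambda_1\le kh$, then $R(x,h)>1+\tau$.
\item[(b)] If $x-\lambda_1\ge4kh$, then $R(x,h)\le1+\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y>\lambda_1$ let $G(y)=-\ln f(y)=-\sum_i\ln(y-\lambda_i)$. Then $G^{(k)}(y)=(-1)^k(k-1)!\,g_k(y)$, where $g_k(y)=\sum_i(y-\lambda_i)^{-k}$ is a sum of positive terms. Fact~\ref{fact:diff} gives
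\[
\ln R(x,h)=(k-1)!\int_{[0,h]^k}g_k(x+t_1+\dots+t_k)\,dt_1\cdots dt_k .
\]
The cube has volume $h^k$, and the argument $y$ of $g_k$ stays in $[x,x+kh]$.

In case (a) we have $y-\lambda_1\le2kh$, so the first term alone gives $g_k(y)\ge(2kh)^{-k}$. Hence
\[
\ln R(x,h)\ge\tau>\ln(1+\tau).
\]
In case (b) we have $y-\lambda_i\ge4kh$ for all $i$. Since $2^k\ge2n$, this gives $g_k(y)\le n(4kh)^{-k}\le\frac12(2kh)^{-k}$. Hence
\[
\ln R(x,h)\le\frac\tau2\le\frac{\tau}{1+\tau}\le\ln(1+\tau).\qedhere
\]
\end{proof}

\paragraph{Putting it together.}
What is left is the usual analysis of a bisection.

\begin{proof}[Proof of Theorem~\ref{thm:analysis}]
\emph{Invariant.} We claim that throughout the run
\begin{equation}\label{eq:inv}
0<x-\lambda_1<8kh .
\end{equation}
This holds at the start, since $x=2kh$ and $|\lambda_1|\le kh$. A move is made only if $x-\lambda_1>kh$, by Lemma~\ref{lem:test}(a), so it preserves \eqref{eq:inv}. A halving is made only if $x-\lambda_1<4kh$, by Lemma~\ref{lem:test}(b), so it preserves \eqref{eq:inv} too. On exit $8kh\le\e$, and therefore $0<x-\lambda_1<\e$.

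\emph{Iterations.} Each move lowers $x$ by $kh$. By \eqref{eq:inv}, each value of $h$ therefore sees at most seven moves and one halving. The quantity $8kh$ starts below $16\gamma$, so the loop uses at most $\lceil\log_2(16\gamma/\e)\rceil$ values of $h$.

\emph{Query points.} Initially $x$ is an integer multiple of $h$, and both updates keep it so. Inside the loop $h>\e/(8k)$. Neither $x$ nor $h$ ever increases, so no query exceeds the initial value of $x+kh$, which is less than $6\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We have $k=O(\log n)$, so Theorem~\ref{thm:analysis} gives $O(\log n\log(\gamma/\e))$ queries. Each is of the form $mh$ with $|m|<48k\gamma/\e$, and so has precision $O(\log(\gamma/\e)+\log\log n)$.
\end{proof}

The two remarks below are not needed for Theorems~\ref{thm:poly} and~\ref{thm:matrix}.

\begin{remark}[Other orders]
The same proof gives the trade-off of \cite{LV16} for an arbitrary order $k\ge1$. With $c=\lceil(2n)^{1/k}\rceil$, Lemma~\ref{lem:test} holds with $2ckh$ in place of $4kh$. Start from $\gamma\le ckh<2\gamma$ and $x=2ckh$, and replace $8kh$ by $4ckh$ in the loop and in \eqref{eq:inv}. Each value of $h$ is then used at most $4c$ times, for a total of $O(kn^{1/k}\log(\gamma/\e))$ queries.
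\end{remark}

\begin{remark}[Inexact values]\label{rem:round}
The test can be run in floating point with $O(\log n)$-bit mantissas and $O(\log^2n)$ divisions. Write the $k+1$ values of $f$ as row $0$, and form row $r+1$ by dividing each entry of row $r$ by its right neighbor. The single entry of row $k$ is $1/R(x,h)$.

Suppose each oracle answer and each division is off by a factor $e^\theta$ with $|\theta|\le\delta:=\tau^2/2^{k+3}$. The errors made in row $r$ change $\ln R$ by at most $2^{k-r}\delta$, so the total change is less than $\tau^2/4$. The proof of Lemma~\ref{lem:test} has this much slack, because
\[
\tau/2+\tau^2/2\le\ln(1+\tau)\le\tau-\tau^2/3\qquad\text{for }0<\tau\le1/2 .
\]
Finally $k!\ge(k/e)^k$ gives $\tau\ge1/(k(2e)^k)$, so $\log(1/\delta)=O(\log n)$. Pan \cite{Pan23} obtains a similar tolerance for his root-finders, using randomization.
\end{remark}

\subsection{Computing the top eigenvalue of a matrix}

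We use two published results. Integers of $b$ bits can be multiplied and divided in $\tO(b)$ bit operations \cite{SS71}, and determinants can be computed as follows.

\begin{theorem}[Storjohann \cite{Sto05}]\label{thm:det}
The determinant of an $n\times n$ matrix with $b$-bit integer entries can be computed by a Las Vegas algorithm in an expected $\tO(n^\omega b)$ bit operations.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Let $L=\log_2n+\log_2(2+\fnorm{A}/\e)$.

\emph{Reduction to integers.} Let $N=\lceil3n/\e\rceil$ and $B_{ij}=\lfloor NA_{ij}\rfloor$. The matrix $B$ is symmetric and has $O(L)$-bit entries. Computing it takes time nearly linear in the input length, plus $\tO(n^2L)$. Since $\fnorm{B-NA}\le n$, the top eigenvalues of $B$ and $NA$ differ by at most $n$.

Run Algorithm~\ref{alg:main} on $f(y)=\det(yI-B)$, with $\gamma=1+n\max_{i,j}|B_{ij}|$ and error $1/2$. If it returns $z$, output $(z+n)/N$. This is correct, because
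\[
N\lambda_1(A)\le z+n\le N\lambda_1(A)+2n+\tfrac12\le N(\lambda_1(A)+\e).
\]

\emph{Bit complexity.} There are $O(L)$ iterations. In each one, $q=\max(1,1/h)$ is an integer less than $16k$, and
\[
D_j:=q^nf(x+jh)=\det\bigl(q(x+jh)I-qB\bigr)\qquad(0\le j\le k)
\]
is the determinant of an integer matrix with $O(L)$-bit entries. By Theorem~\ref{thm:det}, these $k+1$ determinants cost $\tO(n^\omega L)$ in expectation. Each has $O(nL)$ bits, since $0<D_j\le(7q\gamma)^n$.

Let $P=\prod_{j\text{ odd}}D_j^{\binom kj}$ and $Q=\prod_{j\text{ even}}D_j^{\binom kj}$. In both products the exponents add up to $2^{k-1}<2n$. Thus the powers of $q$ cancel, $R(x,h)=P/Q$, and $P$ and $Q$ have $O(n^2L)$ bits. Repeated squaring computes them with $O(k^2)$ multiplications. So the test
\[
(2k)^kP\le\bigl((2k)^k+(k-1)!\bigr)Q
\]
is decided exactly in $\tO(n^2L)$ bit operations. As $\omega\ge2$, the total expected cost is $\tO(n^\omega L^2)=\tO(n^\omega\log^2(\fnorm{A}/\e))$.
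\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:psd}]
Applied to $-A$, Theorem~\ref{thm:matrix} returns $x$ with $-\lambda_n(A)\le x\le-\lambda_n(A)+\e$. Accept exactly when $x\le\e$.
\end{proof}

\end{document}
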